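# A Short Proof of the Class Group Theorem for Graded Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R=\bigoplus_{\alpha\in\Gamma}R_\alpha$ be a graded integral domain with $R_0\subset R$ inert. El Baghdadi, Izelgue and Kabbaj proved that $Cl(R)=HCl(R)$ if and only if $R$ is almost normal. We give a short direct proof of both implications, for an arbitrary torsionless grading monoid. Necessity comes from multiplying two explicit two-generated fractional ideals. Sufficiency comes from one greatest common divisor and Gauss's lemma. The decomposition theorem for class groups of semigroup rings is derived as an application.

## 0. Introduction

Rings in this note are integral domains, and $\Gamma$ is a torsionless grading monoid, that is, a commutative cancellative monoid whose quotient group $G$ is torsion-free. The class group $Cl(R)$ of a domain $R$ consists of the $t$-invertible fractional $t$-ideals modulo the principal ones. When $R$ is $\Gamma$-graded, the classes containing a homogeneous ideal form a subgroup $HCl(R)$.

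D.F. Anderson showed that $Cl(R)=HCl(R)$ for graded Krull domains [2, Theorem 4.2]. Gabelli showed that $Cl(A[X])=Cl(A)$ exactly when $A$ is integrally closed [7, Theorem 3.6]. In 2002, El Baghdadi, Izelgue and Kabbaj proved that, when $R_0\subset R$ is inert, the equality $Cl(R)=HCl(R)$ characterizes almost normality [6, Theorem 1.1].

Their proof takes sufficiency from the structure theorems of D.D. Anderson and D.F. Anderson for divisorial ideals [1, Theorems 3.2 and 3.7]. For necessity, it develops a calculus of contents of fractional ideals, obtains a criterion for $t$-invertibility from Northcott's version of the Dedekind–Mertens formula [11], and applies it to an ideal contracted from the homogeneous quotient field.

The proof below uses none of these results. Beyond the formal properties of the $v$- and $t$-operations, it needs three textbook facts:

- A torsion-free abelian group can be totally ordered.
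- A Laurent polynomial ring over a field is factorial.
- An element lying in every valuation overring of a domain is integral over it [3, Corollary 5.22].

The main simplification is in the necessity part. We write down an ideal together with its $t$-inverse, so no criterion for $t$-invertibility is needed.

Several ideas are borrowed. The factorization $h=(1-a)g$ used below is taken from [6, Lemma 1.6]. The pair of ideals built from it is modelled on Schanuel's example for Picard groups (see [4] and [10]). Lemma 1.2 is a form of the content formula of [1], whose polynomial case appears in Querré [12], and its first step is Kronecker's classical theorem. The use of such a formula to make divisorial ideals homogeneous also goes back to [1] and [12]. Our arrangement of that step, with one gcd taken in a finite matrix of products, follows Coquand's proof of the Traverso–Swan theorem [5]. All of these ingredients are proved here in the form needed.

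Section 1 proves the theorem. Section 2 recovers the main results of [6] on semigroup rings.

## 1. Almost normality and the class group

We first fix notation. Let $R=\bigoplus_{\alpha\in\Gamma}R_\alpha$ be a graded domain, $S$ the set of its nonzero homogeneous elements, and $Q=R_S$. The domain $Q$ is $G$-graded and its nonzero homogeneous elements are units, so $Q_0$ is a field. We write $f_\alpha$ for the component of degree $\alpha$ of $f\in Q$. Thus $f\in R$ if and only if every $f_\alpha\in R$.

Fix a total order on the group $G$. The lowest (resp., highest) nonzero component of a nonzero product is the product of the lowest (resp., highest) nonzero components of the factors. In particular, every unit of $Q$ is homogeneous.

The domain $R$ is *almost normal* if it contains every homogeneous element of $Q$ of nonzero degree that is integral over $R$. The extension $R_0\subset R$ is *inert* if, whenever $p,q\in R$ and $0\ne pq\in R_0$, there is a unit $u$ of $R$ with $p\in R_0u$ and $q\in R_0u^{-1}$.

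Fractional ideals are understood to be nonzero. A fractional ideal $I$ is *homogeneous* if $sI$ is a homogeneous ideal of $R$ for some $s\in S$. In that case $IQ=Q$, and $I$ contains the components of its elements. As usual, $I^{-1}=(R:I)$, $I_v=(I^{-1})^{-1}$, and $I_t$ is the union of the $E_v$ with $E\subset I$ finitely generated [8, Sections 32 and 34]. A $t$-ideal $I=I_t$ is *$t$-invertible* if $(IJ)_t=R$ for some fractional ideal $J$.

Call $(E,F)$ a *dual pair* if $E$ and $F$ are finitely generated fractional ideals with $(EF)^{-1}=R$. We use the following standard reformulation of $t$-invertibility.

$(*)$ *The $t$-invertible $t$-ideals are exactly the ideals $E_v$ with $(E,F)$ a dual pair. For such a pair, $E_v=F^{-1}$.*

Indeed, a dual pair satisfies $EF\subset R$ and $E^{-1}F^{-1}\subset(EF)^{-1}=R$. These inclusions give $E_v\subset F^{-1}$ and $F^{-1}\subset E_v$. Moreover, $(E_vF)_t=(EF)_t=R$. Conversely, let $I$ be a $t$-ideal with $(IJ)_t=R$. Then $(EF)_v=R$ for some finitely generated $E\subset I$ and $F\subset J$. This is a dual pair, and $E_v\subset I\subset F^{-1}=E_v$.

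**Theorem 1.1** ([6, Theorem 1.1]). *Suppose that $R_0\subset R$ is inert. Then $Cl(R)=HCl(R)$ if and only if $R$ is almost normal.*

Each implication uses one lemma on the components of a product.

**Lemma 1.2.** *Suppose that $R$ is almost normal and $R_0\subset R$ is inert. If $f,g\in Q$ and $fg\in R$, then $f_\alpha g_\beta\in R$ for all $\alpha,\beta\in G$.*

**Proof.** We may assume $fg\ne0$. Let $w$ be a valuation of the quotient field of $R$ that is nonnegative on $R$. Among the components of $f$ of least value, let $f_\lambda$ be the one of lowest degree. Choose $g_\mu$ in the same way. In the sum
$$(fg)_{\lambda+\mu}=\sum_{\alpha+\beta=\lambda+\mu}f_\alpha g_\beta,$$
every term other than $f_\lambda g_\mu$ has $\alpha<\lambda$ or $\beta<\mu$, and so has strictly larger value. Hence, for all $\alpha,\beta\in G$,
$$w(f_\alpha g_\beta)\ge w(f_\lambda g_\mu)=w\big((fg)_{\lambda+\mu}\big)\ge0 .$$
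Thus each $f_\alpha g_\beta$ is integral over $R$. By almost normality, it lies in $R$ when $\alpha+\beta\ne0$.

It remains to treat a nonzero product $e=f_\alpha g_{-\alpha}$. If it is the only nonzero term of $(fg)_0$, then $e=(fg)_0\in R$. Otherwise $f_\beta g_{-\beta}\ne0$ for some $\beta\ne\alpha$. Then $p=f_\alpha g_{-\beta}$ and $q=f_\beta g_{-\alpha}$ lie in $R$, and $0\neq pq\in R_0$. Inertness gives a unit $u$ of $R$ with $p\in R_0u$, so $u$ is homogeneous of degree $\alpha-\beta\ne0$. Now $ue$ is integral over $R$ and homogeneous of nonzero degree. Hence $ue\in R$, and so $e\in R$. $\diamondsuit$

**Lemma 1.3.** *Let $h\in R$ have lowest nonzero component $1$. If $x\in Q$ and $xh\in R$, then $x\in R$.*

**Proof.** Subtract from $x$ those of its components that lie in $R$. The remainder $x'$ still satisfies $x'h\in R$. If $x'\ne0$, its lowest nonzero component is also that of $x'h$, and so lies in $R$, a contradiction. $\diamondsuit$

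**Proof of Theorem 1.1.** *Necessity.* Suppose that $Cl(R)=HCl(R)$. Let $0\ne a\in Q_\delta$ be integral over $R$, with $\delta\ne0$. Reversing the order of $G$ if necessary, we may assume $\delta>0$. Taking the component of degree $n\delta$ of an equation of integral dependence of degree $n$, we get
$$a^n+r_1a^{n-1}+\cdots+r_n=0,\qquad r_i\in R\cap Q_{i\delta}.$$
Put $b_0=1$ and $b_i=ab_{i-1}+r_i$ for $1\le i\le n$. Then $b_i\in Q_{i\delta}$ and $b_n=0$. The elements
$$g=1+b_1+\cdots+b_{n-1}\in Q,\qquad h=(1-a)g=1+r_1+\cdots+r_n\in R$$
both have lowest nonzero component $1$. Choose $s\in S$ with $sa,sg\in R$, and set
$$E=(s,\,1-a),\qquad F=(s,\,g).$$
Then $EF=(s^2,\ sg,\ s(1-a),\ h)\subset R$. If $x\in(EF)^{-1}$, then $xs^2\in R$ gives $x\in Q$, and $xh\in R$ gives $x\in R$ by Lemma 1.3. So $(E,F)$ is a dual pair, and $I=E_v=F^{-1}$ is a $t$-invertible $t$-ideal by $(*)$.

By hypothesis, $I=uH$ for some homogeneous fractional ideal $H$ and some $u$ in the quotient field. Since $s\in I$ and $sI\subset R$, we have $Q=IQ=uHQ=uQ$. Thus $u$ is a unit of $Q$, hence homogeneous, and so $I$ is homogeneous. From $1-a\in I$ we now get $a\in I=F^{-1}$, whence $ag\in R$. The lowest nonzero component of $ag$ is $a$. Therefore $a\in R$.

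*Sufficiency.* Suppose that $R$ is almost normal, and let $I$ be a $t$-invertible $t$-ideal. By $(*)$, $I=E_v=F^{-1}$ for a dual pair $E=(x_1,\dots,x_m)$, $F=(y_1,\dots,y_n)$, with all generators nonzero.

We first move $E$ and $F$ into $Q$. The degrees occurring in the elements $x_iy_j\in R$ generate a free subgroup of $G$ of finite rank. Choose nonzero homogeneous $z_1,\dots,z_l\in Q$ whose degrees form a basis of it, and put
$$L=Q_0[z_1^{\pm1},\dots,z_l^{\pm1}]\subset Q.$$
Distinct monomials in $z_1,\dots,z_l$ have distinct degrees, so $L$ is a Laurent polynomial ring over $Q_0$ and is factorial. It contains every $x_iy_j$, because two nonzero homogeneous elements of the same degree have their ratio in $Q_0$.

Let $d$ be a gcd of $x_1y_1,\dots,x_1y_n$ in $L$. Multiply $I$ and the $x_i$ by $d/x_1$, and the $y_j$ by its inverse. This changes neither the class of $I$ nor the products $x_iy_j$, and the $y_j$ are now elements of $L$ with gcd $1$. Each $x_i=(x_iy_1)/y_1$ is a fraction over $L$ whose reduced denominator divides every $y_j$. Hence $x_i\in L$ as well.

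Let $C$ be the fractional ideal generated by the nonzero components $c_1,\dots,c_N$ of the $y_j$. Then $F\subset C$, and $EC\subset R$ by Lemma 1.2. Consequently
$$I=E_v\subset C^{-1}\subset F^{-1}=I .$$
So $I=C^{-1}=c_1^{-1}R\cap\cdots\cap c_N^{-1}R$ is homogeneous. $\diamondsuit$

**Remark 1.4.** (1) Inertness is used only to produce the unit $u$ at the end of Lemma 1.2. So necessity holds for every graded domain, and the equivalence also holds whenever $R$ has a unit of nonzero degree, as noted in [6]. Sufficiency can fail without an additional hypothesis [6, Example 1.11].

(2) The contracted ideal studied in [6] is $(1-a)Q\cap R$. In the notation of the necessity part, it equals $(1-a)E^{-1}$. Indeed, if $x\in Q$ and $x(1-a)\in R$, then $xsh=x(1-a)\cdot sg\in R$, so $xs\in R$ by Lemma 1.3 and $x\in E^{-1}$. The other inclusion is clear. Thus the two proofs test mutually inverse classes, and the product $EF$ takes over the work of [6, Lemmas 1.2–1.5].

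**Example 1.5.** Let $R=\mathbb Z[\sqrt5][X]$, $c=(1+\sqrt5)/2$ and $a=cX$. Then $a^2-Xa-X^2=0$, and the construction gives
$$g=1+(c-1)X,\qquad h=1-X-X^2,\qquad s=2.$$
Since $a\notin R$, the class of $(2,\,1-cX)_v$ lies in $Cl(R)$ but not in $HCl(R)$. $\diamondsuit$

## 2. Application: class groups of semigroup rings

Let $A$ be a domain with quotient field $K$, and let $\Gamma\ne0$. Give $R=A[\Gamma]$ its natural grading, so that $Q=K[G]$. A fractional ideal of $\Gamma$ is a nonempty set $Y\subset G$ such that $Y+\Gamma\subset Y$ and $Y^{-1}=\{\gamma\in G\mid \gamma+Y\subset\Gamma\}$ is nonempty. The operations $v$ and $t$ and the group $Cl(\Gamma)$ are defined as for domains, and $(*)$ holds with the same proof.

For fractional ideals $J$ of $A$ and $Y$ of $\Gamma$, let $J[Y]$ be the additive span of the $cX^\gamma$ with $c\in J$ and $\gamma\in Y$. We call an ideal *$v$-finite* if it equals $E_v$ for some finitely generated $E$.

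**Theorem 2.1** (cf. [6, Theorems 2.6, 2.7 and 2.9]).

(1) *The map $([J],[Y])\mapsto[J[Y]]$ is an isomorphism $Cl(A)\oplus Cl(\Gamma)\to HCl(A[\Gamma])$. In particular, $Cl(\Gamma)\cong HCl(K[\Gamma])$.*

(2) *The resulting natural map $Cl(A)\oplus HCl(K[\Gamma])\to Cl(A[\Gamma])$ is an isomorphism if and only if $A[\Gamma]$ is integrally closed.*

**Proof.** (1) Let $(c_i)$ and $(\gamma_i)$ be families generating fractional ideals $J$ and $Y$, with the same index set and all $c_i\ne0$. Let $M$ be generated by the monomials $c_iX^{\gamma_i}$; the ideal $J[Y]$ itself is of this form. Then
$$M^{-1}=\bigcap_i c_i^{-1}X^{-\gamma_i}A[\Gamma]=J^{-1}[Y^{-1}].$$
Applying this formula twice gives $M_v=J_v[Y_v]$. Also $J[Y]\,J'[Y']=(JJ')[Y+Y']$. Hence $(J,Y)\mapsto J[Y]$ is an injective homomorphism of monoids under $v$-multiplication, from the pairs of $v$-finite ideals of $A$ and $\Gamma$ to the homogeneous $v$-finite ideals of $R$. It is onto, because a homogeneous $E_v$ equals $M_v$, where $M$ is generated by the components of the generators of $E$.

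By $(*)$, the units of these monoids are their $t$-invertible members; the displayed formula shows that inverses remain homogeneous. Finally, if $uR$ is homogeneous, then $uQ=Q$, so $u$ is a monomial $cX^\gamma$ and $uR=(cA)[\gamma+\Gamma]$. Thus principal ideals correspond to pairs of principal ideals, which proves (1).

(2) If $p,q\in R$ and $0\ne pq\in A$, then $p$ and $q$ are units of $Q$. So $p=cX^\gamma$ and $q=c'X^{-\gamma}$, with $c,c'\in A$ and $X^\gamma$ a unit of $R$. Thus $A\subset R$ is inert. By (1) and Theorem 1.1, it suffices to show that $R$ is integrally closed if it is almost normal, the converse being clear.

We use [9, Corollary 12.11]: $A[\Gamma]$ is integrally closed if and only if $A$ and $\Gamma$ are. For $\Gamma$, this means that $\delta\in\Gamma$ whenever $\delta\in G$ and $n\delta\in\Gamma$ for some $n\ge1$. Suppose that $R$ is almost normal, and fix $0\ne\gamma\in\Gamma$. If $c\in K$ is integral over $A$, then $cX^\gamma$ is integral over $R$, so $c\in A$. If $0\neq\delta\in G$ and $n\delta\in\Gamma$, then $X^\delta$ is integral over $R$, so $\delta\in\Gamma$. $\diamondsuit$

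**Corollary 2.2** ([6, Theorem 2.12]). *The natural map $Cl(A)\to Cl(A[\Gamma])$ is an isomorphism if and only if $A$ and $\Gamma$ are integrally closed and $Cl(\Gamma)=0$.*

**Proof.** By Theorem 2.1, this map is the composite of the injections $Cl(A)\to Cl(A)\oplus Cl(\Gamma)\to Cl(A[\Gamma])$. The first is onto exactly when $Cl(\Gamma)=0$, and the second exactly when $A$ and $\Gamma$ are integrally closed. $\diamondsuit$

## References

[1] D.D. Anderson, D.F. Anderson, Divisorial ideals and invertible ideals in a graded integral domain, J. Algebra 76 (1982) 549–569.

[2] D.F. Anderson, Graded Krull domains, Comm. Algebra 7 (1979) 79–106.

[3] M.F. Atiyah, I.G. Macdonald, Introduction to Commutative Algebra, Addison-Wesley, Reading, 1969.

[4] H. Bass, Torsion free and projective modules, Trans. Amer. Math. Soc. 102 (1962) 319–327.

[5] T. Coquand, On seminormality, J. Algebra 305 (2006) 577–584.

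[6] S. El Baghdadi, L. Izelgue, S. Kabbaj, On the class group of a graded domain, J. Pure Appl. Algebra 171 (2002) 171–184; arXiv:math/0606693.

[7] S. Gabelli, On divisorial ideals in polynomial rings over Mori domains, Comm. Algebra 15 (1987) 2349–2370.

[8] R. Gilmer, Multiplicative Ideal Theory, Marcel Dekker, New York, 1972.

[9] R. Gilmer, Commutative Semigroup Rings, University of Chicago Press, Chicago, 1984.

[10] H. Lombardi, C. Quitté, Seminormal rings (following Thierry Coquand), Theoret. Comput. Sci. 392 (2008) 113–127; arXiv:2310.09763.

[11] D.G. Northcott, A generalization of a theorem on the content of polynomials, Proc. Cambridge Philos. Soc. 55 (1959) 282–288.

[12] J. Querré, Idéaux divisoriels d'un anneau de polynômes, J. Algebra 64 (1980) 270–284.
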